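\documentclass[prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Magneto-Association of Efimov Trimers\\ and the Three-Body Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating magnetic field can bind ultracold bosons into Efimov
trimers as well as dimers. The association rate is governed by a
transition matrix element of the contact, and its two-atom term is
known analytically. We derive the three-atom term. At frequencies
above the energy scales of the system, it equals the three-body
contact multiplied by a universal function, which we obtain in closed
form for any inelasticity parameter. The gas need not be dilute. Each
trimer produces a Fano resonance, and for long-lived trimers all the
resonances have the same area. For a thermal gas at unitarity, we
give the association rate at third order in the density for all
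frequencies and temperatures. For a Bose-Einstein condensate, we
obtain the trimer lines and the departure of the dimer line from a
Lorentzian near an atom-dimer resonance.
\end{abstract}

\maketitle

{\bf Introduction}.
Identical bosons with a large scattering length $a$ form a hierarchy
of universal molecules. There is one dimer for $a>0$, and there is a
sequence of Efimov trimers whose binding energies at $1/a=0$ differ by
factors of $e^{2\pi/s_0}\approx515$, where $s_0\approx1.00624$
\cite{Efimov,BH}. The trimers are characterized by a three-body
parameter $\kappa_*$ and by an inelasticity parameter $\eta_*$, which
accounts for their decay into an atom and a deep dimer.

This few-body structure enters many-body physics through Tan's contact
$C_2$ \cite{Tan} and the three-body contact $C_3$ \cite{BKP,WC}, which
are conjugate to $1/a$ and $\ln\kappa_*$. The three-body contact
determines the rate of recombination into deep dimers. It also gives
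subleading log-periodic terms in the tails of the momentum
distribution and the radio-frequency (rf) spectrum.

Modulating the magnetic field near a Feshbach resonance has produced
both dimers \cite{Thompson} and trimers \cite{Machtey,Yudkin}.
Langmack, Smith, and Braaten expressed the rate of this process
through a transition matrix element of $C_2$ \cite{LSB}. They
evaluated it for dimers in a dilute thermal gas and a dilute
Bose-Einstein condensate (BEC), where it factors into two-atom
quantities. They left trimers as a further application.

In this paper, we carry the evaluation to the three-atom level. We
reduce the three-atom rate for any $a$ and $\eta_*$ to one overlap
integral, which we calculate exactly at unitarity. We deduce a
universal relation between the association rate and $C_3$, together
with its first correction in $1/a$. We then apply the results to a
thermal gas and to a BEC.

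{\bf Transition rate}.
We work in the zero-range limit and set $\hbar=m=k_B=1$. A field
$\bar B+b\sin\omega t$ near a Feshbach resonance with
$a(B)=a_{\rm bg}[1-\Delta/(B-B_0)]$ gives, to first order in $b$,
\begin{equation}
\frac1{a(t)}=\frac1a-\beta\sin\omega t,\quad
\beta=\frac{\Delta\,b}{a_{\rm bg}(\bar B-B_0-\Delta)^2}.
\end{equation}
The parameters $\kappa_*$ and $\eta_*$ are held fixed. The
perturbation is $(\beta/8\pi)C_2\sin\omega t$, and the transition rate
of Ref.~\cite{LSB} is the sum of absorption and emission rates:
\begin{equation}
\Gamma_\pm=\frac{\beta^2}{128\pi}\sum_f
|\langle f|C_2|i\rangle|^2\,\delta(E_f-E_i\mp\omega).
\label{golden}
\end{equation}
Here the final states include the decay products of unstable
molecules. Association is described by $\Gamma_-$. If the width of the
dimer line is ignored, the results of Ref.~\cite{LSB} amount to
\begin{equation}
\Gamma_-=\frac{\beta^2}{8a}\,C_2\,\delta(\omega-1/a^2).
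\label{dimer}
\end{equation}

The two-atom theory has since been extended to subharmonic transitions
\cite{MB} and to strong modulation \cite{Smith,SLP}. Sykes, Landa, and
Petrov also treated a driven system of one light and two heavy atoms
in the Born-Oppenheimer approximation \cite{SLP}. Trimer association
rates have been derived for other couplings: by Tscherbul and
Rittenhouse for rf spin flips \cite{TR}, and by Bazak and Barnea for
the multipoles of the rf field \cite{BB}. The work closest to ours is
that of Bougas {\it et al.}\ \cite{Bougas}, who solved the
time-dependent Schr\"odinger equation numerically for three trapped
atoms with a modulated $a$. They added the decay of the trimer as a
damping factor. These calculations do not determine the rate in a
correlated many-body state.

{\bf Three-atom sector}.
We begin by collecting standard results \cite{Efimov,BH,WC}. The
Jacobi vectors are $\bm r=\bm r_2-\bm r_1$ and
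$\bm\rho=(2\bm r_3-\bm r_1-\bm r_2)/\sqrt3$, with $r=R\sin\alpha$ and
$\rho=R\cos\alpha$. The internal kinetic energy is
$-\nabla_r^2-\nabla_\rho^2$, and we normalize with the measure
$d^3r\,d^3\rho$. Trimers and recombination into deep dimers occur only
for zero total angular momentum, so we keep only that sector. The
boundary condition at $r\to0$ is
\begin{equation}
\Psi\longrightarrow\frac{u(\rho)}{4\sqrt3\,\pi\rho}
\left(\frac1r-\frac1a\right).
\label{BP}
\end{equation}
With this definition of $u$, the matrix element of the contact is
$\langle f|C_2|i\rangle=8\pi\int_0^\infty dR\,u_f^*u_i$ \cite{WC}.

Let $F$ satisfy $F''+F'/R+(E-\nu^2/R^2)F=0$. The sum of
$F(R)\sin[\nu(\pi/2-\alpha)]/(r\rho)$ over the three pairs then solves
the free Schr\"odinger equation with energy $E$. As $r\to0$, it is
proportional to $[F(\rho)/\rho][1/r-\Lambda(\nu)/\rho]$, where
\begin{equation}
\Lambda(\nu)=
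\frac{\nu\cos(\pi\nu/2)-(8/\sqrt3)\sin(\pi\nu/6)}{\sin(\pi\nu/2)}.
\label{Lambda}
\end{equation}
The channels at $1/a=0$ are the zeros of $\Lambda$. They are the
Efimov channel $\nu=is_0$, which we label by 0, and real values
$\nu=4.465,\,6.818,\ldots$. We write
$\Psi=R^{-2}\sum_\nu F_\nu(R)\Phi_\nu$ with orthonormal hyperangular
functions $\Phi_\nu$.

For nonzero $1/a$, the hyperangular eigenvalue solves
$\Lambda(\nu)=R/a$. The potential $\nu^2/R^2$ is thus shifted at first
order by $-\gamma_\nu/(aR)$, where
$\gamma_\nu=-2\nu/\Lambda'(\nu)$. Comparing with the perturbation
$-C_2/(8\pi a)$, we find
\begin{equation}
u=\sum_\nu\sqrt{\gamma_\nu}\,F_\nu,\qquad\gamma_0\approx1.35823 .
\label{uF}
\end{equation}
A channel coupling of this separable form was used in
Ref.~\cite{Bougas}. As a check, a trimer with
$F_0\propto K_{is_0}(\kappa R)$ has
$C_2=4\pi^2\gamma_0\tanh(\pi s_0)\kappa/s_0\approx53.10\,\kappa$, in
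agreement with Ref.~\cite{CW}.

The three-body boundary condition at $R\to0$ is
\begin{align}
F_0&\longrightarrow Z\sin(y_{\kappa_*}+i\eta_*),
\label{3bc}\\
y_\kappa&\equiv s_0\ln(\kappa R/2)-\arg\Gamma(1+is_0).\nonumber
\end{align}
The inward flux $-2R\,{\rm Im}(F_0^*F_0')$ is the rate of
recombination events that produce deep dimers:
\begin{equation}
\Gamma_3=s_0\sinh(2\eta_*)|Z|^2=\frac2{s_0}\sinh(2\eta_*)\,C_3.
\label{G3}
\end{equation}
For $\eta_*\to0$, the second equality is the relation of
Ref.~\cite{WC}, with $\kappa_*\partial E/\partial\kappa_*=-2C_3$. We
use it to define $C_3$ for nonzero $\eta_*$.

We now turn on the modulation. To first order in $\beta$, the wave
function is
$e^{-iEt}(\Psi+e^{i\omega t}\Psi_-+e^{-i\omega t}\Psi_+)$. The emission
sideband $\Psi_-$ solves the free equation with energy
$E-\omega\equiv-\kappa^2$. It obeys Eq.~\eqref{3bc} with some amplitude
$Z_-$. Collecting the $e^{i\omega t}$ terms in Eq.~\eqref{BP} gives
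\begin{equation}
\Psi_-\longrightarrow\frac1{4\sqrt3\,\pi\rho}
\left[u_-\left(\frac1r-\frac1a\right)-\frac{i\beta}2\,u\right].
\label{BPside}
\end{equation}
We take $\kappa>\max(0,1/a)$, so that the sideband lies below the
three-atom and atom-dimer thresholds and decays at large $R$.

At this energy there is a real solution $\Psi_\kappa$, unique up to
normalization, that obeys Eq.~\eqref{BP} and decays at large $R$ but
need not obey Eq.~\eqref{3bc}. We normalize it so that
$F_0\to\sin(y_{\kappa_*}+\varphi)$ as $R\to0$. The phase $\varphi$ is
given by Efimov's radial law \cite{BH}, and the trimers for $\eta_*=0$
are at $\sin\varphi=0$.

We apply Green's identity to $\Psi_\kappa$ and $\Psi_-$. Their energies
are equal, so the surface terms must sum to zero. By Eqs.~\eqref{BP}
and \eqref{BPside}, each of the three surfaces on which a pair
coincides contributes
\[
-\frac{i\beta}2\,4\pi\int d^3\rho\,\frac{u_\kappa u}{48\pi^2\rho^2}
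=-\frac{i\beta}6\int_0^\infty dR\,u_\kappa u .
\]
A small hypersphere contributes $R$ times the Wronskian of the two
functions $F_0$, which is $s_0Z_-\sin(\varphi-i\eta_*)$. Therefore
\begin{equation}
Z_-=\frac{i\beta}{2s_0\sin(\varphi-i\eta_*)}
\int_0^\infty dR\,u_\kappa u .
\label{Zminus}
\end{equation}
The sideband carries flux only into $R=0$, so its flux there is the
emission rate:
\begin{equation}
\Gamma_-=\frac{\beta^2}{4s_0}\,
\frac{\sinh2\eta_*}{\sin^2\varphi+\sinh^2\eta_*}
\left|\int_0^\infty dR\,u_\kappa u\right|^2 .
\label{master}
\end{equation}
This is exact at order $\beta^2$ for any $a$ and $\eta_*$. No
Lorentzian approximation has been made for the final state.

{\bf Unitary limit}.
Since $K_{is_0}(\kappa R)\to-|\Gamma(is_0)|\sin y_\kappa$ at small $R$,
the decaying solution at $1/a=0$ has
\begin{equation}
u_\kappa=-\frac{\sqrt{\gamma_0}\,K_{is_0}(\kappa R)}{|\Gamma(is_0)|},
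\qquad\varphi=s_0\ln\frac\kappa{\kappa_*},
\label{ukappa}
\end{equation}
where $|\Gamma(is_0)|^2=\pi/(s_0\sinh\pi s_0)$. An initial state in the
Efimov channel has
\begin{equation}
u=\frac{\sqrt{\gamma_0}\,Z}{2i}
\left[e^{-\eta_*-i\varphi}G-e^{\eta_*+i\varphi}G^*\right],
\label{uE}
\end{equation}
where $G=e^{iy_\kappa}\,{}_0F_1(;1+is_0;-ER^2/4)$ is proportional to
$J_{is_0}(\sqrt ER)$.

We integrate the series for $G$ term by term, using \cite{GR}
\begin{equation}
\int_0^\infty\!dx\left(\frac x2\right)^{\mu}K_{is}(x)
=\tfrac12\,\Gamma\!\left(\tfrac{1+\mu+is}2\right)
\Gamma\!\left(\tfrac{1+\mu-is}2\right).
\label{mellin}
\end{equation}
The resulting series is
${}_2F_1(\frac12,\frac12+is_0;1+is_0;-E/\kappa^2)$, and it extends to
all $E>-\kappa^2$ by analyticity. Pfaff's transformation turns it into
$\kappa h/\sqrt\omega$, where
\begin{equation}
h={}_2F_1\!\left(\tfrac12,\tfrac12;1+is_0;E/\omega\right).
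\end{equation}
Using $|\Gamma(\frac12+is_0)|^2=\pi/\cosh\pi s_0$, we obtain
\begin{align}
&\int_0^\infty dR\,K_{is_0}(\kappa R)\,G
=\frac{\pi\,h\,e^{-i\theta}}{2\sqrt{\omega\cosh\pi s_0}},
\label{overlap}\\
&\theta=\arg\frac{\Gamma(1+is_0)}{\Gamma(\frac12+is_0)}\approx0.6543 .
\end{align}
We insert Eqs.~\eqref{ukappa}, \eqref{uE}, and \eqref{overlap} into
Eq.~\eqref{master} and eliminate $|Z|^2$ with Eq.~\eqref{G3}. The
result is
\begin{align}
\frac{\Gamma_-}{\Gamma_3}&=\frac{c_0\beta^2|h|^2}{\omega}\,
\frac{\sin^2(\varphi+\theta-\arg h)+\sinh^2\eta_*}
{\sin^2\varphi+\sinh^2\eta_*},
\label{exactE}\\
c_0&=\frac{\pi\gamma_0^2\tanh\pi s_0}{16s_0}\approx0.3587 .
\end{align}

{\bf Many-body system}.
Let $k$ be the largest wavenumber that characterizes the initial state,
such as $n^{1/3}$ for number density $n$, $\sqrt T$ for temperature
$T$, or the binding wavenumber of any molecules present. We take
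$\omega\gg k^2,\,1/a^2$.

We use the short-distance factorization on which the known relations
for $C_3$ are based \cite{BKP,WC}. When three atoms are close together,
the wave function obeys Eq.~\eqref{3bc} with an amplitude $Z(X)$ that
depends on their center of mass and on the positions of the other
atoms. Equation~\eqref{G3} then holds with $|Z|^2$ integrated over $X$
and summed over triples. As in those relations, we assume that the
probability for a fourth atom to lie within a distance $\ell$ of a
close triple vanishes as $k\ell\to0$.

The function $u_\kappa$ confines the integral in Eq.~\eqref{Zminus} to
$R$ of order $\omega^{-1/2}$. In that region the Hamiltonian separates
into the internal Hamiltonian of the triple and a part that acts on
$X$. The latter shifts the energy available to the triple by an amount
of order $k^2$, which is negligible compared to $\omega$. Channels with
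real $\nu$ are suppressed by $(kR)^\nu$. Thus Eq.~\eqref{Zminus} applies
at each $X$ with $E=0$ and $h=1$, and the ratio $Z_-(X)/Z(X)$ is
independent of $X$. The modulation also dresses distant pairs, but that
dressing is the same before and after the event and transfers no
energy.

Integrating the sideband flux over $X$ gives our main result:
\begin{equation}
\Gamma_-(\omega)=\frac{c_0\beta^2}{\omega}\,
\frac{\sin^2(\varphi+\theta)+\sinh^2\eta_*}
{\sin^2\varphi+\sinh^2\eta_*}\;\Gamma_3 ,
\label{main}
\end{equation}
where $\varphi=\frac12s_0\ln(\omega/\kappa_*^2)$ and
$\Gamma_3=(2/s_0)\sinh(2\eta_*)C_3$. The state enters only through
$C_3$, or equivalently through its recombination rate without
modulation. We have not expanded in the density, so Eq.~\eqref{main}
applies to the degenerate unitary Bose gas.

For small $\eta_*$, there is a peak at each trimer binding energy
$\kappa_j^2=e^{-2\pi j/s_0}\kappa_*^2$, with full width
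$4\eta_*\kappa_j^2/s_0$. The line has the asymmetric Fano form, with an
interference minimum at
$\omega=e^{-2\theta/s_0}\kappa_j^2\approx0.272\,\kappa_j^2$. As
$\eta_*\to0$, the factor $\sinh2\eta_*/(\sin^2\varphi+\sinh^2\eta_*)$
becomes $2\pi\sum_j\delta(\varphi+j\pi)$. This gives the three-body
counterpart of Eq.~\eqref{dimer}:
\begin{align}
\Gamma_-&=c_1\beta^2\,C_3\sum_j\delta(\omega-\kappa_j^2),
\label{lines}\\
c_1&=8\pi c_0\sin^2\theta/s_0^2\approx3.30 .\nonumber
\end{align}
Every trimer with $\kappa_j\gg k,\,1/|a|$ has a line of the same area.

The neglected energies of order $k^2$ matter near the center of a line
if they exceed its intrinsic width. For $\eta_*\to0$, we can resolve
$Z(X)$ into energy eigenstates. Each component contributes
Eq.~\eqref{lines} with its own share of $C_3$ and a displaced delta
function. The line is broadened, but its area is unchanged.

{\bf Thermal gas}.
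For a dilute thermal gas of unbound atoms at $1/a=0$, the restriction
to high frequency can be removed. Association corresponds to a negative
final internal energy, that is, $E<\omega$. Let
$\lambda_T=(2\pi/T)^{1/2}$. The fugacity is $n\lambda_T^3$, and the
center of mass of a triple gives a factor $3\sqrt3/\lambda_T^3$ per
volume. In the local density approximation, the rate at order $n^3$ is
\begin{equation}
\Gamma_-=3\sqrt3\,\lambda_T^6\int\!d^3x\,n^3
\int_0^\omega\!dE\,e^{-E/T}\sum_\nu\Gamma_-^{(\nu)} .
\label{thermal}
\end{equation}
Here $\Gamma_-^{(\nu)}$ is Eq.~\eqref{master} for an energy-normalized
state in channel $\nu$, whose incoming wave has amplitude
$(4\pi\sqrt ER)^{-1/2}$.

In the Efimov channel, the asymptotic forms of $J_{\pm is_0}$ show that
the incoming wave in $F_0$ has amplitude
\[
\frac{|Z\,\Gamma(1+is_0)|}{(2\pi\sqrt ER)^{1/2}}
\left|\sinh\!\left(\frac{\pi s_0}2+\eta_*
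+\frac{is_0}2\ln\frac E{\kappa_*^2}\right)\right| .
\]
This fixes $|Z|$, so $\Gamma_-^{(0)}$ is given by Eq.~\eqref{exactE}
with
\begin{equation}
\Gamma_3=\frac{\sinh(\pi s_0)\sinh(2\eta_*)/\pi}
{\cosh(\pi s_0+2\eta_*)-\cos[s_0\ln(E/\kappa_*^2)]} .
\label{G3E}
\end{equation}
The product $2\pi\Gamma_3$ is the loss probability found by Rem
{\it et al.}\ \cite{Rem}.

In the other channels $F_\nu=J_\nu(\sqrt ER)/\sqrt2$. The overlap
$I_\nu=\int dR\,K_{is_0}(\kappa R)J_\nu(\sqrt ER)$ is tabulated
\cite{GR}, and we get
\begin{align}
\Gamma_-^{(\nu)}&=
\frac{\beta^2\gamma_0\gamma_\nu\sinh(\pi s_0)\sinh(2\eta_*)}
{8\pi(\sin^2\varphi+\sinh^2\eta_*)}\,I_\nu^2,\\
I_\nu&=\frac{E^{\nu/2}|\Gamma(p)|^2}{2\kappa^{1+\nu}\Gamma(1+\nu)}\,
{}_2F_1\!\left(p,p^*;1+\nu;-\frac E{\kappa^2}\right),\nonumber
\end{align}
where $p=(1+\nu+is_0)/2$. In every channel $\kappa^2=\omega-E$ and
$\varphi=s_0\ln(\kappa/\kappa_*)$. This determines
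Eq.~\eqref{thermal} for all $\omega$, $T$, and $\eta_*$.

For $\eta_*\to0$ and $T\ll\kappa_j^2$, the line of trimer $j$ reduces to
\begin{equation}
\Gamma_-=\frac{3\sqrt3\,s_0c_1\beta^2\lambda_T^4\sinh(\pi s_0)\,
e^{-E/T}}{T\{\cosh\pi s_0-\cos[s_0\ln(E/\kappa_*^2)]\}}
\int\!d^3x\,n^3,
\label{edge}
\end{equation}
with $E=\omega-\kappa_j^2>0$. It begins with a sharp edge, unlike the
$\sqrt E$ onset of the dimer line \cite{LSB}. Its 8\% log-periodic
modulation also occurs in the multipole response of Ref.~\cite{BB}. If
the modulation is averaged, the area agrees with Eq.~\eqref{lines} and
the known thermal contact density $3\sqrt3\,s_0\lambda_T^4n^3$
\cite{SBKP}.

{\bf Finite scattering length}.
The correction to Eq.~\eqref{main} of first order in
$g=1/(\kappa a)$ is also independent of the state. To find it, we
superpose the solutions described above Eq.~\eqref{Lambda}, as in
Ref.~\cite{MOG}. With $x=\kappa R$, a function
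$u=\int ds\,w(s)K_{is}(x)$ satisfies Eq.~\eqref{BP} if
\begin{equation}
\int ds\,w(s)\Lambda(is)K_{is}(x)=g\,x\,u .
\label{KL}
\end{equation}
The Kontorovich-Lebedev inversion formula, together with
$\int_0^\infty dx\,K_{is}K_{is_0}=\pi^2/[2(\cosh\pi s+\cosh\pi s_0)]$,
gives
\[
xK_{is_0}(x)=\int_0^\infty ds\,
\frac{s\sinh\pi s}{\cosh\pi s+\cosh\pi s_0}\,K_{is}(x).
\]
To first order, $K_{is_0}$ in Eq.~\eqref{ukappa} is therefore replaced
by $K_{is_0}+gv$, where
\begin{align}
v(x)&={\rm P}\!\int_0^\infty ds\,f(s)K_{is}(x),\\
f(s)&=\frac{s\sinh\pi s}{\Lambda(is)(\cosh\pi s+\cosh\pi s_0)} .
\nonumber
\end{align}

As $x\to0$, only the pole at $s_0$ contributes to the principal value.
It gives $v\to d\,|\Gamma(is_0)|\cos y_\kappa$, with
$d=\frac\pi4\gamma_0\tanh\pi s_0\approx1.063$. The normalization of
$\Psi_\kappa$ is unchanged, and its phase becomes
\begin{equation}
\varphi=s_0\ln(\kappa/\kappa_*)-gd .
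\label{phig}
\end{equation}
The implied slope of the trimer wavenumber,
$\partial\kappa/\partial(1/a)=d/s_0$, equals $C_2/(16\pi\kappa)$, as
Tan's adiabatic relation requires.

For the initial state, the same boundary condition applied to the
zero-energy solutions $R^\nu$ multiplies $R^{\pm is_0}$ by
$1+R/[a\Lambda(1\pm is_0)]$. We insert both corrections into the overlap
and use $y_{\kappa_*}=y_\kappa-\varphi-gd$ and Eq.~\eqref{mellin}. The
factor $e^{-i\theta}$ is replaced by $e^{-i\theta}(1+g\zeta)$, where
\begin{align}
\zeta={}&-id+\frac{2\,\Gamma(1+is_0)}
{\sqrt\pi\,\Gamma(\frac12+is_0)\Lambda(1+is_0)}\nonumber\\
&+{\rm P}\!\int_0^\infty\!ds\,f(s)\,
\frac{\Gamma(\frac{1+is_0+is}2)\Gamma(\frac{1+is_0-is}2)}
{\sqrt\pi\,\Gamma(\frac12+is_0)} .
\end{align}
The second term is $-0.417+0.475i$. The integrand in the third falls
like $e^{-\pi s/2}$, so it can be summed by hand. The midpoint rule with
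step $s_0/2$, which puts the pole halfway between nodes, gives
$0.786+0.673i$. The trapezoidal rule with step $2s_0/3$ agrees to within
$0.002$. Thus $\zeta\approx0.37+0.09i$.

Through first order in $g$, Eq.~\eqref{main} holds with the phase in
Eq.~\eqref{phig} and the substitutions
\begin{equation}
c_0\to c_0(1+2g\,{\rm Re}\,\zeta),\qquad
\theta\to\theta-g\,{\rm Im}\,\zeta .
\end{equation}
Including the change in $d\varphi/d\omega$, the area of a line in
Eq.~\eqref{lines} is multiplied by
\begin{equation}
1+g\left(2\,{\rm Re}\,\zeta-2\cot\theta\,{\rm Im}\,\zeta
-\frac d{s_0}\right)\approx1-\frac{0.54}{\kappa_ja} .
\label{areag}
\end{equation}

{\bf Bose-Einstein condensate}.
In a dilute BEC of $N$ atoms, the rate at order $n^3$ is
Eq.~\eqref{master} for the zero-energy scattering state, multiplied by
the number $N^3/6$ of triples. We take $a>0$ and evaluate it at both
ends of the range $\omega>1/a^2$.

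For $\omega\gg1/a^2$, Eq.~\eqref{main} applies with
$\Gamma_3=\frac16\alpha_{\rm deep}\int d^3x\,n^3$. Here
$\alpha_{\rm deep}$ is the event rate constant for recombination into
deep dimers in a thermal gas, which is known analytically
\cite{Petrov}. For small $\eta_*$, the contact densities are
$16\pi^2a^2n^2$ and approximately $2.82\,a^4n^3$ \cite{SBKP}.
Equations~\eqref{dimer}, \eqref{lines}, and \eqref{areag} then give the
ratio of the areas of a deep trimer line and the dimer line in a
uniform BEC:
\begin{equation}
\frac{W_{\rm T}}{W_{\rm D}}\approx
0.47\,na^3\left(1-\frac{0.54}{\kappa_ja}\right).
\end{equation}

At the other end, the detuning $\epsilon=\omega-1/a^2$ is positive and
small compared to $1/a^2$. An isolated pair in a volume $V$ has the wave
function $(1-a/r)/\sqrt V$. Its sideband is $Ae^{-\sqrt\omega r}/r$, and
the pair boundary condition gives
$(\sqrt\omega-1/a)A=-i\beta a/(2\sqrt V)$. This sideband is a virtual
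dimer with norm $2\pi a|A|^2$. The $N^2/2$ pairs thus produce a virtual
dimer density $n_{\rm D}=\pi\beta^2an^2/\epsilon^2$.

A third atom at a distance $z\gg a$ multiplies the dimer amplitude by a
function $\chi(z)$. The reduced mass is $2/3$, so $\chi$ obeys
$(-\frac34\nabla^2+\epsilon)\chi=\epsilon$ and tends to 1 at large $z$.
Let $q=(4\epsilon/3)^{1/2}$. For $a\ll z\ll1/q$, $\chi$ must be
proportional to $1-a_{\rm AD}/z$, where $a_{\rm AD}$ is the complex
atom-dimer scattering length. The solution is
\begin{equation}
\chi=1-\frac{a_{\rm AD}}{1-qa_{\rm AD}}\,\frac{e^{-qz}}z .
\end{equation}
Its inward flux multiplied by $n\,n_{\rm D}$ gives, to leading order in
$qa$,
\begin{equation}
\Gamma_-=\frac{6\pi^2\beta^2a}{\epsilon^2}\,
\frac{-{\rm Im}\,a_{\rm AD}}{|1-qa_{\rm AD}|^2}\int\!d^3x\,n^3 .
\label{wing}
\end{equation}
The expansion in the density requires $\epsilon$ to be large compared to
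the mean-field energies $na$ and $n|a_{\rm AD}/(1-qa_{\rm AD})|$.

For $q|a_{\rm AD}|\ll1$, Eq.~\eqref{wing} is the wing of the Lorentzian
of Ref.~\cite{LSB}, whose width at first order in $n$ is
$-6\pi n\,{\rm Im}\,a_{\rm AD}$. Near an atom-dimer resonance, that
Lorentzian fails at the small detuning $\epsilon\sim1/|a_{\rm AD}|^2$.
The correction factor is the energy dependence of the scattering
amplitude, familiar from the Bose polaron \cite{RS}. If $a_{\rm AD}$ is
large, positive, and nearly real, it produces the line of the
shallowest trimer at $\epsilon=3/(4a_{\rm AD}^2)$. Integrating over that
line gives $W_{\rm T}/W_{\rm D}=8\pi na_{\rm AD}^3$.

{\bf Summary.}
We have extended the contact theory of magneto-association from two
atoms to three. The three-atom rate below the scattering thresholds is
given exactly by Eq.~\eqref{master}. At high frequency it reduces to the
universal relation in Eq.~\eqref{main}, which holds in strongly
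correlated states under the factorization assumption stated above. The
area of a trimer line therefore measures $C_3$, and for small $\eta_*$
it does so without knowledge of $\eta_*$.

Our results are of order $b^2$ and neglect range corrections. For the
BEC, we have not found a closed form between the two limits of
Eqs.~\eqref{main} and \eqref{wing}. A measurement of the total atom loss
would also include nonresonant absorption, whose rate at high frequency
is proportional to $C_2/\sqrt\omega$ \cite{Hofmann,MB}, and a correction
of order $b^2$ to $\Gamma_3$ itself, which we have not calculated.

\end{document}
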